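\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cat}{\mathscr{C}\!at}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
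\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title{An elementary route to the equivariant\\ algebraic $K$-theory of $G$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merling associated a genuine $G$-spectrum to a ring with an action of a finite group $G$, and related it to twisted group rings, Galois descent and topological $K$-theory. We give a short proof of her theorem which assumes no equivariant infinite loop space theory and no higher category theory. A change of variables removes the coherence problems. Deloopings by representation spheres are deduced from Segal's nonequivariant theorem by induction on the order of $G$. The three topological examples are identified, as $G$-spectra, by inverting a Bott map.
\end{abstract}

\setcounter{tocdepth}{1}
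\tableofcontents

\section{Introduction}

When a finite group $G$ acts on a ring $R$, it also acts on the spectrum $\KK(R)$. For a Galois extension of fields, this action is the subject of the Quillen--Lichtenbaum conjecture and of Carlsson's work on descent. To study such questions by equivariant stable homotopy theory one needs more than an action: one needs deloopings by all representations of $G$. Merling \cite{Mer} obtains them by first enlarging the category of modules, as follows.

\begin{definition}
Write $\tG$ for the groupoid with object set $G$ and exactly one arrow $y\to x$ for each pair $x,y$; it carries the left translation action. If $\sC$ is a $G$-category, then $G$ acts on the functor category $\cat(\tG,\sC)$ by $(gF)(x)=gF(g^{-1}x)$.
\end{definition}

Twisting the scalars makes the category $\sP(R)$ of finitely generated projective modules a $G$-category. The spectrum $\KK_G(R)$ is the output of an equivariant infinite loop space machine on $\cat(\tG,\iso\sP(R))$. The definition in \cite{Mer} allows either the Segal machine \cite{Shi} or the operadic machine \cite{GM17}, which agree by \cite{MMO}. We use only the former. Our purpose is to prove the main theorem of \cite{Mer}.

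\begin{theorem}[Merling]\label{main}
Let $G$ be a finite group. Then $\KK_G$ can be made into a functor from $G$-rings to connective genuine $\Omega$-$G$-spectra, and the following hold.
\begin{enumerate}
\item Give $\bC$ and $\bR$ their usual topology and the trivial action. Then $\KK_G(\bC)\simeq ku_G$ and $\KK_G(\bR)\simeq ko_G$, the connective covers of $KU_G$ and $KO_G$.
\item Let $C_2$ act on the topological ring $\bC$ by conjugation. Then $\KK_{C_2}(\bC)\simeq kr$, the connective cover of Atiyah's $KR$.
\item Let $H\subseteq G$ have order invertible in $R$, and let $R_H[H]$ be the twisted group ring. Then $\KK_G(R)^H\simeq \KK(R_H[H])$.
\item If $R\to S$ is a $G$-Galois extension of rings, then $\KK_G(S)^G\simeq\KK(R)$.
\item Equivariantly Morita equivalent $G$-rings have equivalent $G$-spectra.
\item If $E/F$ is a $G$-Galois extension of fields, then $\KK_G(E)^G\to\KK_G(E)^{hG}$ is equivalent to the Quillen--Lichtenbaum map $\KK(F)\to\KK(E)^{hG}$.
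\item For such an extension, the $G$-map $\KK_G(F)\to\KK_G(E)$ induces Carlsson's assembly map $\KK(\Rep_F[G])\to\KK(F)$ on $G$-fixed points.
\end{enumerate}
\end{theorem}

The proof has three ingredients. The first, in \S\ref{sec:cat}, is a change of variables in $\cat(\tG,\sC)$ after which $G$ does nothing but permute indices. A construction performed one index at a time is then strictly equivariant. This yields at once the rectification and invariance results that form the technical core of \cite{Mer}. Together with idempotent matrices (\S\ref{sec:mod}), it also replaces the equivariant skeleta and the strictifications of Mac Lane and Street used there. The language is that of the graded categories of Fr\"ohlich and Wall \cite{FW}, which Shimakawa \cite{Shi} already took as input for his machine. The use of idempotent matrices to obtain a strict functor is folklore.

The second ingredient, in \S\ref{sec:K}, is a short proof of the Segal--Shimakawa delooping theorem. The proofs we know, in \cite{Shi}, \cite{MMO} and \cite[Appendix B]{Sch}, follow a geometric argument of Segal. We instead regard the structure map as a map of homology theories and separate the isotropy. Induction handles the cells with proper isotropy. Once these are removed, $S^V$ may be replaced by $S^{V^G}$, and the nonequivariant theorem applies. Isotropy separation is of course a standard method; the closest use we know is the comparison of $G$-spectra with spectral Mackey functors in \cite[Appendix A]{CMNN}. In our model, passage to fixed points commutes with the machine on the nose. Statements (3)--(7) then reduce, as they do in \cite{Mer}, to Maschke's argument and Galois descent (\S\S\ref{sec:K}--\ref{sec:gal}).

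The third ingredient concerns (1) and (2). The argument in \cite[\S7]{Mer} compares zeroth spaces. In \S\ref{sec:top} we construct an equivalence of $G$-spectra, in the three cases simultaneously: tensoring with the Bott class gives a map $\KK_G\to\Omega^W\KK_G$ whose telescope is periodic $K$-theory. For related results on a configuration space model of $ku_G$, see \cite[\S\S6.3--6.4]{Sch}.

There is another approach to the algebraic statements, through the spectral Mackey functors of Barwick, Glasman and Shah \cite{Bar,BGS}. It makes fixed points easy to read off. To reach Theorem~\ref{main} that way, however, one also needs the equivalence of spectral Mackey functors with $G$-spectra \cite{GM24,CMNN} and Lenz's comparison with Merling's spectrum \cite{Len25}, which rests on parametrized higher category theory and on $G$-global $K$-theory \cite{Len20}. That comparison concerns discrete categories, and so does not give (1) or (2). Beyond textbook facts about $G$-complexes, $G$-spectra, vector bundles and faithful flatness, our proof quotes two results: Segal's nonequivariant theorem, including group completion, and equivariant Bott periodicity. They are stated as Theorems~\ref{segal} and~\ref{bott}.

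We close with some conventions. Spaces are compactly generated weak Hausdorff, so realization commutes with finite products and with fixed points. Additive categories are small and have just one zero object, which every additive functor therefore preserves. Rings are discrete, except for $\bR$ and $\bC$ in \S\ref{sec:top}. For those two, sets of linear maps have their usual topology, categories of diagrams have the resulting spaces of objects and morphisms, and functors and natural transformations, including those that witness an equivalence, are continuous. The constructions below are all continuous in this sense.

\section{Homotopy fixed points and pseudo equivariance}\label{sec:cat}

\subsection{A change of variables}

Let $\sC$ be a $G$-category. The category $\sC\rtimes G$ has the same objects as $\sC$. A morphism $P\to Q$ \emph{of degree $g$} is a morphism $f\colon gP\to Q$ of $\sC$. Its composite with a morphism $f'$ of degree $h$ is $f'\circ hf$, of degree $hg$. Thus $\sC$ is the part of degree $1$.

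A \emph{twisted diagram} consists of objects $P_x$, for $x\in G$, and morphisms $u_{x,y}\colon P_y\to P_x$ of degree $x^{-1}y$, such that $u_{x,x}=\id$ and $u_{x,y}u_{y,z}=u_{x,z}$. A map of twisted diagrams is a family of degree $1$ morphisms commuting with the $u_{x,y}$. For $H\subseteq G$, let $\Rep_H(\sC)$ be the category of objects with an action of $H$ in which each $h$ acts by a morphism of degree $h$; its maps are the equivariant morphisms of degree $1$.

\begin{lemma}\label{untwist}
The $G$-category $\cat(\tG,\sC)$ is isomorphic to the category of twisted diagrams, on which $g$ acts by the substitution $x\mapsto g^{-1}x$ in the indices. Evaluation at $1$ is an equivalence $\cat(\tG,\sC)^H\simeq\Rep_H(\sC)$.
\end{lemma}

\begin{proof}
Send a functor $F$ to $P_x=x^{-1}F(x)$ and $u_{x,y}=x^{-1}F(y\to x)$, and a natural transformation $\alpha$ to $(x^{-1}\alpha_x)$. This is visibly invertible. It has the stated effect on the action because
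\[
x^{-1}(gF)(x)=(g^{-1}x)^{-1}F(g^{-1}x),
\]
and likewise for morphisms. A $G$-fixed diagram has $P_x=P$ and $u_{x,y}=a_{x^{-1}y}$, where $a_1=\id$ and $a_ga_h=a_{gh}$. This proves the last claim for $H=G$.

In general, choose an $H$-equivariant retraction $G\to H$. Any two parallel functors into $\tG$ are uniquely isomorphic, so $\tH\subseteq\tG$ is an $H$-equivalence. Hence so is the restriction
\begin{equation}\label{restrict}
\cat(\tG,\sC)\longrightarrow\cat(\tH,\sC),
\end{equation}
and we are reduced to the case just treated.
\end{proof}

\subsection{Pseudo equivariant functors}

A functor $\sC\rtimes G\to\sC'\rtimes G$ is \emph{graded} if it preserves degrees. It is a \emph{graded equivalence} if, in addition, its degree $1$ part $\sC\to\sC'$ is an equivalence.

\begin{proposition}\label{graded}
A graded functor $\Phi$ induces a $G$-functor $\cat(\tG,\sC)\to\cat(\tG,\sC')$, which on $\Rep_H$ is given by applying $\Phi$. A graded equivalence induces a $G$-equivalence.
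\end{proposition}

\begin{proof}
Apply $\Phi$ to each $P_x$ and each $u_{x,y}$. This commutes with substitution in the indices. For the same reason, a natural transformation of graded functors with components of degree $1$ induces a $G$-natural transformation.

It remains to invert a graded equivalence $\Phi$ up to such transformations. The identity of $gP$ is an isomorphism $P\to gP$ of degree $g$. Composing with it shows that $\Phi$, being fully faithful in degree $1$, is so in every degree. Choose an inverse $\Psi\colon\sC'\to\sC$ in degree $1$ and an isomorphism $\varepsilon\colon\Phi\Psi\to\id$. Extend $\Psi$ to morphisms $u$ of any degree by the equation $\Phi\Psi(u)=\varepsilon^{-1}u\varepsilon$. Then $\varepsilon$ is natural in all degrees, and so is the isomorphism $\Psi\Phi\to\id$ whose image under $\Phi$ is $\varepsilon\Phi$.
\end{proof}

Following \cite[\S3]{Mer}, a functor $\Theta\colon\sC\to\sC'$ is \emph{pseudo equivariant} if it comes with natural isomorphisms $\theta_g(P)\colon\Theta(gP)\to g\Theta(P)$ satisfying $\theta_1=\id$ and $\theta_{hg}(P)=h\theta_g(P)\circ\theta_h(gP)$. Such a functor extends to a graded functor: send $f\colon gP\to Q$ to $\Theta(f)\circ\theta_g(P)^{-1}$. The two identities, with the naturality of $\theta_h$, say that this preserves identities and composites. So Proposition~\ref{graded} applies to pseudo equivariant functors, and in particular to $G$-functors.

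\section{Homotopy fixed points of module categories}\label{sec:mod}

\subsection{Semilinear actions}

Let $R$ be a $G$-ring. For a left $R$-module $P$, let $gP$ be the same abelian group with $r$ acting as $g^{-1}(r)$; the inverse makes this a left action of $G$.\footnote{We take $\sP(R)$ to be a small $G$-stable full subcategory containing all isomorphism types and any modules under discussion, with the zero modules identified. By Proposition~\ref{graded} the choice is immaterial.} A morphism of degree $g$ in $\sP(R)\rtimes G$ is then an additive map $f$ with $f(rp)=g(r)f(p)$. Hence
\[
\Rep_H(R):=\Rep_H(\sP(R))
\]
is the category of finitely generated projective $R$-modules with a semilinear $H$-action. A semilinear action is the same as a module structure over the twisted group ring $R_H[H]=\bigoplus_{h\in H}Rh$, in which $hr=h(r)h$.

\begin{lemma}\label{maschke}
If $|H|$ is invertible in $R$, then $\Rep_H(R)\simeq\sP(R_H[H])$.
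\end{lemma}

\begin{proof}
Since $R_H[H]$ is free of finite rank over $R$, its finitely generated projective modules lie in $\Rep_H(R)$. Conversely, let $P\in\Rep_H(R)$. Choose an $R_H[H]$-linear surjection $R_H[H]^n\to P$ and an $R$-linear section $s$. Then $|H|^{-1}\sum_h hsh^{-1}$ is an $R_H[H]$-linear section.
\end{proof}

\subsection{Idempotent matrices}

Consider $\mathbb N\times\mathbb N$ matrices over $R$ with finitely many nonzero entries. Let $\sM(R)$ be the additive category whose objects are the idempotent matrices, and whose morphisms $e\to e'$ are the matrices $a$ with $a=eae'$; the composite of $a$ followed by $b$ is $ab$. Ring homomorphisms act entrywise, so $\sM$ is a strict functor. In particular it takes $G$-rings and $G$-maps to $G$-categories and $G$-functors.

\begin{lemma}\label{matrices}
There is a $G$-equivalence $\cat(\tG,\sM(R))\to\cat(\tG,\sP(R))$. Under these equivalences, a $G$-map $\varphi\colon R\to S$ induces on $H$-fixed points the functor $S\otimes_R-\colon\Rep_H(R)\to\Rep_H(S)$, with $H$ acting diagonally.
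\end{lemma}

\begin{proof}
Let $R^\infty$ be the module of finitely supported row vectors. Send $e$ to $R^\infty e$, and a morphism $a$ of degree $g$ to the semilinear map $v\mapsto g(v)a$. This is a graded equivalence, so Proposition~\ref{graded} applies. The isomorphism $S\otimes_RR^\infty e\to S^\infty\varphi(e)$, $s\otimes v\mapsto s\varphi(v)$, carries $s\otimes v\mapsto g(s)\otimes g(v)a$ to $w\mapsto g(w)\varphi(a)$. This gives the second claim.
\end{proof}

\section{Equivariant algebraic $K$-theory of $G$-rings}\label{sec:K}

\subsection{Equivariant delooping}

A \emph{$\Gamma$-$G$-space} is a functor $X$ from finite based sets to based $G$-simplicial sets with $X(\ast)=\ast$. It extends to based simplicial sets $A$, and after realization to based spaces, by the coend
\[
X(A)=\int^{n_+}A^n\times X(n_+).
\]
The two extensions agree under realization, which preserves colimits and finite products. The first preserves filtered colimits, and $X(A)$ is the diagonal of $[q]\mapsto X(A_q)$. If $G$ or a subgroup acts on $A$, it acts diagonally on $X(A)$. There are natural assembly maps $A'\wedge X(A)\to X(A'\wedge A)$, so $X$ preserves equivariant homotopies. We may therefore pass freely between $G$-CW complexes and $G$-simplicial sets, and we call either a \emph{$G$-complex}.

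We say that $X$ is \emph{special} if $X(I_+)\to\Map(I,X(S^0))$ is a weak $H$-equivalence for every $H\subseteq G$ and every finite $H$-set $I$. We quote the case of the trivial group.

\begin{theorem}[\cite{Seg,BF,McS}]\label{segal}
If $X$ is a special $\Gamma$-space, then the spectrum $\{X(S^n)\}$ is connective, and $X(S^n)\to\Omega X(S^{n+1})$ is a weak equivalence for $n\geq1$. The map $X(S^0)\to\Omega X(S^1)$ induces an isomorphism $H_*(X(S^0))[\pi_0^{-1}]\cong H_*(\Omega X(S^1))$.
\end{theorem}

\begin{theorem}[Segal, Shimakawa]\label{deloop}
Let $X$ be a special $\Gamma$-$G$-space, and put $X_n(A)=X(A\wedge S^n)$. For every based $G$-complex $A$, representation $V$ and $n\geq1$, the adjoint assembly map
\[
\sigma\colon X_n(A)\longrightarrow\Omega^VX_n(S^V\wedge A)
\]
is a weak $G$-equivalence.
\end{theorem}

\begin{proof}
By induction on $|G|$ we may assume the theorem for all proper subgroups, so we need only treat $\sigma^G$.

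\emph{Step 1: both sides are homology theories.} For based $G$-complexes $A,A'$ and a finite $G$-set $I$, the maps
\begin{equation}\label{sums}
X(A\vee A')\to X(A)\times X(A'),\qquad X(I_+\wedge A)\to\Map(I,X(A))
\end{equation}
are weak $G$-equivalences. For finite based $G$-sets this follows from specialness by two out of three. The general case follows by taking filtered colimits and then diagonals, both of which preserve finite products, fixed points and weak equivalences.

By the first map, $J_+\mapsto X(A\wedge J_+)^H$ is a special $\Gamma$-space. Its spectrum is $Y^H(A)=\{X_n(A)^H\}$, which by Theorem~\ref{segal} is an $\Omega$-spectrum in levels $n\geq1$. Let $A'\subseteq A$ be based $G$-simplicial sets. In each degree $A_q\cong A'_q\vee(A/A')_q$ as $G$-sets. Since finite wedges and products of spectra are equivalent, \eqref{sums} shows that
\[
Y^H(A_q)/Y^H(A'_q)\longrightarrow Y^H((A/A')_q)
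\]
is a stable equivalence. Taking diagonals, $Y^H(A')\to Y^H(A)\to Y^H(A/A')$ is a cofiber sequence of spectra, hence a fiber sequence. So for $n\geq1$ the sequence $X_n(A')\to X_n(A)\to X_n(A/A')$ is a homotopy fiber sequence on all fixed points. The functor $\Omega^V$ preserves this property, as it preserves homotopy fibers and weak $G$-equivalences. It follows that
\[
h_k(A)=\pi_{k+n}\,X_n(A)^G,\qquad h'_k(A)=\pi_{k+n}\,\big(\Omega^VX_n(S^V\wedge A)\big)^G
\]
are independent of $n\geq\max(1,-k)$ and are reduced homology theories on based $G$-complexes. By compactness they commute with filtered unions. As $\sigma^G$ is equivalent to a loop map, it suffices to show that $\sigma_*\colon h_*(A)\to h'_*(A)$ is an isomorphism.

\emph{Step 2: proper isotropy.} Let $H$ be a proper subgroup. The second map in \eqref{sums} identifies $\sigma^G$ for $A=G/H_+$ with $\sigma^H$ for $A=S^0$, which is a weak equivalence by induction. Attaching cells, we find that $\sigma_*$ is an isomorphism whenever $A^G=\ast$.

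\emph{Step 3: the rest.} Let $\widetilde E$ be the union of the representation spheres of the multiples of the reduced regular representation. Then $\widetilde E^G=S^0$, and $\widetilde E$ is $H$-contractible for every proper $H$. Step 2 applies to the cofiber of $A\to\widetilde E\wedge A$. We may therefore assume that $A$ is $H$-contractible for every proper $H$. The same is then true of $Z=X_n(S^V\wedge A)$.

Put $U=V^G$. Since $S^V$ is obtained from $S^U$ by attaching cells with proper isotropy, the restriction $r\colon(\Omega^VZ)^G\to\Omega^U(Z^G)$ is a weak equivalence. Now $r\circ\sigma^G$ is the composite
\[
X_n(A)^G\longrightarrow\Omega^UX_n(S^U\wedge A)^G\longrightarrow\Omega^UX_n(S^V\wedge A)^G.
\]
The first map is a weak equivalence because $Y^G(A)$ is an $\Omega$-spectrum in positive levels. The second is one because $S^U\wedge A\to S^V\wedge A$ is an equivalence on all fixed points, hence a $G$-homotopy equivalence. Therefore $\sigma^G$ is a weak equivalence.
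\end{proof}

Define an orthogonal $G$-spectrum by $(\bS X)(V)=\Omega X(S^V\wedge S^1)$. For every $X$, fixed points commute with diagonals, so
\begin{equation}\label{fix}
(\bS X)(\bR^n)^H=\bS(X^H)(\bR^n).
\end{equation}
If $X$ is special, then $\bS X$ is an $\Omega$-$G$-spectrum by Theorem~\ref{deloop}. Thus \eqref{fix} computes its fixed point spectra, and these are connective by Theorem~\ref{segal}.

\begin{remark}
In \cite{Shi,Mer} the machine is written with the bar construction $B(A^\bullet,\mathscr F_G,X)$ over finite based $G$-sets in place of $X(A)$. The natural map from the former to the latter is a $G$-homotopy equivalence when $A$ is a finite based $G$-set, since $A^\bullet$ is then representable. By realization it is a weak $G$-equivalence for $A=S^V$. So $\bS$ is equivalent to that machine.
\end{remark}

\subsection{The $K$-theory $G$-spectrum}

Let $\sD$ be an additive $G$-category and $I$ a finite set. Let $\sD\langle I\rangle$ be the groupoid of functors $P$ from the poset of subsets of $I$ to $\sD$ which take $\emptyset$ to $0$ and disjoint unions to direct sums. Taking preimages of subsets makes this a functor of $I_+$. It is Segal's construction \cite[\S2]{Seg} for the symmetric monoidal groupoid $\iso\sD$, since an isomorphism $P(J)\oplus P(J')\to P(J\sqcup J')$ is determined by its two components. Put
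\[
X_\sD(I_+)=\operatorname{Sing}B\sD\langle I\rangle,\qquad \KK(\sD)=\bS X_\sD.
\]
As $\iso\cat(\tG,\sC)=\cat(\tG,\iso\sC)$, the spectra of the introduction are
\[
\KK(R)=\KK(\sP(R)),\qquad\KK_G(R)=\KK(\cat(\tG,\sP(R))).
\]
The projections of a direct sum are determined by its inclusions, so they are $H$-fixed if the inclusions are. Hence, whenever $\sD^H$ is additive,
\begin{equation}\label{fixcat}
(X_\sD)^H=X_{\sD^H}.
\end{equation}

\begin{proposition}\label{machine}
Let $\sC$ be an additive $G$-category and $\sD=\cat(\tG,\sC)$. Then $\KK(\sD)$ is a connective $\Omega$-$G$-spectrum, with natural equivalences $\KK(\sD)^H\simeq\KK(\Rep_H(\sC))$. A graded equivalence induces an equivalence of these $G$-spectra.
\end{proposition}

\begin{proof}
Let $I$ be a finite $H$-set. Evaluation on singletons is an $H$-functor $\sC\langle I\rangle\to(\iso\sC)^I$, and a choice of direct sums gives it a nonequivariant inverse. Applying $\cat(\tG,-)$ to it yields $\sD\langle I\rangle\to(\iso\sD)^I$, which is therefore an $H$-equivalence, by \eqref{restrict} and Proposition~\ref{graded} for the group $H$. So $X_\sD$ is special. The fixed points are given by \eqref{fix}, \eqref{fixcat} and Lemma~\ref{untwist}. By Proposition~\ref{graded}, a graded equivalence induces an equivalence on each of them.
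\end{proof}

\subsection{Functoriality and properties of $\KK_G$}

Two $G$-rings are \emph{equivariantly Morita equivalent} if there is a pseudo equivariant equivalence $\Mod(R)\to\Mod(S)$; see \cite[\S4.6]{Mer}.

\begin{proof}[Proof of functoriality, and of Theorem~\ref{main}(3) and (5)]
The assignment
\[
R\longmapsto\KK(\cat(\tG,\sM(R)))
\]
is a composite of strict functors. By Lemma~\ref{matrices} and Proposition~\ref{machine}, its value is a connective $\Omega$-$G$-spectrum equivalent to $\KK_G(R)$. We take it as our functorial model. The same two results give
\begin{equation}\label{fixring}
\KK_G(R)^H\simeq\KK(\Rep_H(R)),
\end{equation}
with maps of $G$-rings acting on the right side by extension of scalars. Now (3) follows from Lemma~\ref{maschke}.

An equivalence of module categories preserves finitely generated projective modules. If it is pseudo equivariant, it thus gives a graded equivalence $\sP(R)\rtimes G\to\sP(S)\rtimes G$, and Proposition~\ref{machine} proves (5).
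\end{proof}

\section{Equivariant $K$-theory of Galois extensions}\label{sec:gal}

\subsection{Galois descent}

Let $R\to S$ be a faithfully flat map of commutative rings, and let $G$ act on $S$ by $R$-algebra automorphisms. The extension is \emph{$G$-Galois} if $a\otimes b\mapsto(a\,g(b))_g$ is an isomorphism $S\otimes_RS\to\prod_GS$. The next lemma is classical \cite{CHR}.

\begin{lemma}\label{descent}
For a $G$-Galois extension, $S\otimes_R-\colon\sP(R)\to\Rep_G(S)$ is an equivalence.
\end{lemma}

\begin{proof}
By faithful flatness, an $R$-module $N$ is the equalizer of the two maps from $S\otimes_RN$ to $S\otimes_RS\otimes_RN\cong\prod_GS\otimes_RN$. That is, $N=(S\otimes_RN)^G$; in particular $R=S^G$. Choose $\sum_i a_i\otimes b_i$ with $\sum_i a_i\,g(b_i)=\delta_{g,1}$. If $M$ is an $S$-module with semilinear action, then
\[
m\longmapsto\sum_i a_i\otimes\sum_g g(b_im)
\]
is inverse to the multiplication map $S\otimes_RM^G\to M$. Finally, by faithful flatness, $N$ is finitely generated projective if and only if $S\otimes_RN$ is.
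\end{proof}

Together with \eqref{fixring}, this proves Theorem~\ref{main}(4).

\subsection{The Quillen--Lichtenbaum map and the assembly map}

Let $E/F$ be a $G$-Galois extension of fields.

\begin{proof}[Proof of Theorem~\ref{main}(6)]
The naive $G$-spectrum $\KK(E)$, on which $G$ acts by functoriality, is $\KK(\sM(E))$ evaluated on trivial representations. The inclusion of constant functors
\[
\iota\colon\sM(E)\longrightarrow\cat(\tG,\sM(E))
\]
is a $G$-functor. We have $\sM(E)^H=\sM(E^H)$, and the formulas of Lemmas~\ref{untwist} and~\ref{matrices} send $\iota(e)$ to $E^\infty e$ with the entrywise $H$-action. So $\iota^H$ is extension of scalars $\sP(E^H)\to\Rep_H(E)$, which is an equivalence by Lemma~\ref{descent}. By \eqref{fix} and \eqref{fixcat}, $\iota$ induces an equivalence from $\KK(E)$ to the naive $G$-spectrum underlying $\KK_G(E)$. Fixed points and homotopy fixed points are both computed on that naive spectrum, so we obtain the required commutative square
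\[
\xymatrix{
\KK(F)=\KK(E)^G\ar[r]\ar[d]_\simeq&\KK(E)^{hG}\ar[d]^\simeq\\
\KK_G(E)^G\ar[r]&\KK_G(E)^{hG}.}
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(7)]
Apply $\KK_G$ to the $G$-map $F\to E$. The action on $F$ is trivial, so $\Rep_G(F)$ is the category $\Rep_F[G]$ of finite dimensional representations. By \eqref{fixring}, the map on $G$-fixed points is induced by
\[
\Rep_F[G]\xrightarrow{\ E\otimes_F-\ }\Rep_G(E)\simeq\sP(F),
\]
where the last equivalence is Lemma~\ref{descent}. This is the definition of the assembly map; see \cite[\S6.4]{Mer}.
\end{proof}

\section{Equivariant algebraic $K$-theory of topological rings}\label{sec:top}

Let $\bF$ be $\bC$ or $\bR$ with trivial $G$-action, or let $\bF=\bC$ with $G=C_2$ acting by conjugation. A \emph{bundle} over a $G$-space $A$ is an $\bF$-vector bundle with a semilinear $G$-action covering the action on $A$. For compact $A$, write $K(A)$ for the Grothendieck group of bundles, and $\tK(A)$ for the reduced group if $A$ is based. In the three cases, $K$ is $KU_G$, $KO_G$ and $KR$.

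\subsection{The periodic spectra}

In the three cases, let $W$ be $\bC[G]$, the spin representation $\bR[G]^{\oplus8}$, and $\bC$ with conjugation. Each contains the regular representation.

\begin{theorem}[Bott periodicity \cite{At66,At68}]\label{bott}
Multiplication by the Bott class $\beta\in\tK(S^W)$ is an isomorphism $\tK(A)\to\tK(S^W\wedge A)$ for every finite based $G$-complex $A$.
\end{theorem}

The periodic $G$-spectrum $T=KU_G$, $KO_G$ or $KR$ is built from this theorem; compare \cite[Chapter XIV]{May}. We use only the following description of it.
\begin{itemize}
\item[(P)] There are an equivalence $t\colon T\to\Omega^WT$ and a natural isomorphism $[\Sigma^\infty A,T]^G\cong\tK(A)$ on finite based $G$-complexes, under which $t$ is multiplication by $\beta$.
\end{itemize}
A standard representability argument, as in \cite{Ada}, shows that this is enough.

\begin{lemma}\label{unique}
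Any two $G$-spectra $T,T'$ satisfying \textup{(P)} are equivalent.
\end{lemma}

\begin{proof}
The isomorphisms $\theta\colon[\Sigma^\infty A,T]^G\cong[\Sigma^\infty A,T']^G$ commute with the periodicity isomorphisms given by $t$ and $t'$. By the equivariant Freudenthal theorem, every finite $G$-spectrum, and every map between such, comes from finite $G$-complexes after smashing with $S^W$ often enough. So periodicity extends $\theta$ to a natural isomorphism on finite $G$-spectra. The homotopy groups of $T$ are countable, so $T$ is a telescope of finite $G$-spectra $T_i$. By the Milnor sequence, the classes $\theta(T_i\to T)$ are the restrictions of a single map $T\to T'$. This map induces $\theta$, because any map from a finite $G$-spectrum to $T$ factors through some $T_i$. It is therefore an equivalence.
\end{proof}

\subsection{The zeroth space}

Let $\sV$ be the category of the spaces $\bF^n$ and all matrices, with the entrywise action, and let $\sD=\cat(\tG,\sV)$. Sending a matrix $a$ of degree $g$ to $v\mapsto a\,g(v)$ is a graded equivalence $\sV\rtimes G\to\sP(\bF)\rtimes G$. So we may take $\KK_G(\bF)=\KK(\sD)$. Let $Z$ be its zeroth space, and let
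\[
\cB=B\iso\sD=\coprod_nB\cat(\tG,GL_n(\bF)),
\]
which we do not distinguish from its singular complex $X_\sD(S^0)$. Block sum and Kronecker product give $G$-maps $\oplus,\otimes\colon\cB\times\cB\to\cB$. The natural map $\eta\colon\cB\to Z$ is additive up to $G$-homotopy, since block sum gives a $G$-section of $X_\sD(2_+)\to\cB\times\cB$.

The next lemma and its method of proof are found in \cite{MuS,GMM}.

\begin{lemma}\label{bundles}
For a $G$-CW complex $A$, the set $[A,\cB]^G$ is naturally the set of isomorphism classes of bundles over $A$, compatibly with $\oplus$ and $\otimes$.
\end{lemma}

\begin{proof}
Put $\Pi=GL_n(\bF)$ and $L=\Pi\rtimes G$, which acts semilinearly on $\bF^n$. Let $Y$ be the space of set-theoretic sections of the projection $L\to G$, $\lambda\mapsto\bar\lambda$, with the $L$-action $(\lambda s)(x)=\lambda\,s(\bar\lambda^{-1}x)$. Let $\tY$ be the groupoid with object space $Y$ and morphism space $Y\times Y$.

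A section $s$ gives a twisted diagram $u_{x,y}=s(x)^{-1}s(y)$, and a pair $(s,s')$ gives an isomorphism with components $s(x)^{-1}s'(x)$. Every diagram arises in this way, from $s(x)=u_{1,x}$, and the section is unique up to $\Pi$; once $s$ is chosen, the isomorphisms into its diagram correspond to the sections $s'$. By Lemma~\ref{untwist}, the nerve of $\cat(\tG,\Pi)$ is thus $[q]\mapsto Y^{q+1}/\Pi$, and
\[
B\cat(\tG,\Pi)=B\tY/\Pi
\]
as spaces with an action of $G=L/\Pi$. Evaluation at $1$ is a $\Pi$-map from $B\tY$ to the usual $E\Pi$, so $B\tY\to B\tY/\Pi$ is a locally trivial principal $\Pi$-bundle. We pull back the associated bundle $(B\tY\times\bF^n)/\Pi$.

The frame bundle of a rank $n$ bundle over $A$ is an $L$-space built from cells $L/\Lambda\times D^k$ with $\Lambda\cap\Pi=1$. Such a $\Lambda$ acts freely on $G$, so $L\to G$ has a $\Lambda$-equivariant section. Hence $Y^\Lambda$ is nonempty and $(B\tY)^\Lambda$ is contractible. By induction on cells, the frame bundle has an $L$-map to $B\tY$, unique up to $L$-homotopy. Existence shows that pullback is surjective, and uniqueness that it is injective. Finally, block sums and Kronecker products of sections cover the maps $\oplus$ and $\otimes$ on $\cB$, which therefore classify sums and tensor products.
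\end{proof}

\begin{proposition}\label{zeroth}
For a finite $G$-complex $A$, the map $\eta$ induces an isomorphism $K(A)\cong[A,Z]^G$.
\end{proposition}

\begin{proof}
Let $\rho\in\cB^G$ classify the module $\bF_G[G]$, and let $\cB_\infty$ be the telescope of $-\oplus\rho\colon\cB\to\cB$. The maps $\eta-k\eta(\rho)$ are compatible up to $G$-homotopy, so they give a $G$-map $\cB_\infty\to Z$.

By Lemma~\ref{bundles}, applied to complexes $G/H\times A'$ with $G$ acting trivially on $A'$, the space $\cB^H$ classifies bundles of modules over the semisimple real algebra $\bF_H[H]$. By Schur's lemma, such a bundle is a list of real, complex or quaternionic vector bundles, one for each simple module. Adding $\rho$ adds a nonzero trivial bundle to every member of the list. Thus $\cB_\infty^H$ is weakly equivalent to a product of copies of $\bZ\times BO$, $\bZ\times BU$ and $\bZ\times BSp$, and inverting $\rho$ inverts all of $\pi_0\cB^H$. By Theorem~\ref{segal}, $\cB_\infty^H\to Z^H$ is a homology isomorphism. The components of both spaces are simple, so it is a weak equivalence.

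Since $A$ is finite, $[A,Z]^G$ is therefore obtained from the monoid of bundles over $A$ by inverting $\rho$. Being a group, it is the Grothendieck group.
\end{proof}

\subsection{Inverting the Bott class}

\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
Write $\KK=\KK(\sD)$. Tensoring with an object of $\sD$ preserves direct sums. So the Kronecker product gives $G$-functors $\iso\sD\times\sD\langle I\rangle\to\sD\langle I\rangle$, natural in $I_+$, and hence a map of $G$-spectra
\[
\mu\colon\cB_+\wedge\KK\longrightarrow\KK.
\]
On zeroth spaces it satisfies $\mu(p,\eta(q))=\eta(p\otimes q)$.

Write $\beta=[\xi_0]-[\xi_1]$ for bundles $\xi_i$ over $S^W$. Restricting $\mu$ along a classifying map $S^W\to\cB$ for $\xi_i$ and taking the adjoint gives $m_i\colon\KK\to\Map_*(S^W_+,\KK)$. By Lemma~\ref{bundles} and Proposition~\ref{zeroth}, $m_i$ induces a homomorphism $K(A)\to K(S^W\times A)$ which is multiplication by $[\xi_i]$ on classes of bundles, and therefore on all classes. Let
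\[
b\colon\KK\longrightarrow\Omega^W\KK
\]
be $m_0-m_1$ followed by the projection from $\Map_*(S^W_+,\KK)\simeq\KK\times\Omega^W\KK$. For finite based $A$, the map $b$ induces multiplication by $\beta$ from $\tK(A)$ to $\tK(S^W\wedge A)$. Taking $A=G/H_+\wedge S^k$ in Theorem~\ref{bott} shows that $\Omega^\infty b$ is a weak $G$-equivalence.

Let $T$ be the telescope of
\[
\KK\xrightarrow{\ b\ }\Omega^W\KK\xrightarrow{\ \Omega^Wb\ }\Omega^W\Omega^W\KK\longrightarrow\cdots,
\]
and let $j\colon\KK\to T$ be the inclusion of the first term. The functor $\Omega^\infty$ commutes with $\Omega^W$ and with telescopes, so $\Omega^\infty j$ is a weak $G$-equivalence. In particular $[\Sigma^\infty A,T]^G\cong\tK(A)$. Applying $\Omega^W$ to the sequence deletes its first term, which gives an equivalence $t\colon T\to\Omega^WT$ with $t\circ j\simeq\Omega^Wj\circ b$. Thus $T$ satisfies (P), and by Lemma~\ref{unique} it is $KU_G$, $KO_G$ or $KR$.

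Finally, $\KK$ is connective and $j$ is an isomorphism on $\pi_k^H$ for all $H\subseteq G$ and $k\geq0$. So $j$ exhibits $\KK_G(\bF)$ as the connective cover $ku_G$, $ko_G$ or $kr$.
\end{proof}

\end{document}
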